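\documentclass[11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spin}{Spin}

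\begin{document}

\title{Riemannian foliations whose leaf spaces are quasifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12; 57R30; 22E25}
\keywords{Riemannian foliation, quasifold, Molino theory, diffeology, affine structure}

\begin{abstract}
Lin and Miyamoto showed that a complete Killing foliation, subject to a further completeness assumption, has a diffeological quasifold as its leaf space. We give a necessary and sufficient condition for the leaf space of an arbitrary complete Riemannian foliation to be a quasifold, in terms of affine representations of the structure algebra. The condition always holds when this algebra is abelian, and the local models are then quotients of Euclidean space by groups of isometries. Every other nilpotent or reductive Lie algebra is the structure algebra of a counterexample.
\end{abstract}

\maketitle
\tableofcontents

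\section{Introduction}

The topology of the leaf space $M/\F$ of a foliation may be trivial, but its quotient diffeology often retains enough information to have local models. A Riemannian foliation with compact leaves has an orbifold of leaves. A linear foliation of the $2$-torus with irrational slope $\lambda$ has leaf space $\R/(\Z+\lambda\Z)$. Both are quasifolds, that is, spaces that look locally like the quotient of an open subset of $\R^q$ by a countable group of affine maps \cite{Pr01,IZP,KM}. Karshon and Miyamoto \cite[Section 7]{KM} asked which foliations have quasifold leaf spaces, and named Riemannian foliations as candidates. The strongest answer known to us is the following.

\begin{thm}[Lin and Miyamoto \cite{LM}]\label{thm:LM}
Let $\F$ be a complete Killing foliation of a connected manifold $M$, and assume that the transverse action of its structure algebra is complete. Then $M/\F$ is a quasifold, and the holonomy groupoid $\Hol(\F)$ is locally Morita equivalent to groupoids of affine actions of countable groups.
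\end{thm}

In this article we answer the question for all complete Riemannian foliations. From now on, $\F$ denotes such a foliation, of codimension $q$, on a connected manifold $M$, and $\g$ is its structure algebra. We begin with the direct extension of Theorem \ref{thm:LM}.

\begin{thm}\label{thm:A}
The algebra $\g$ is abelian if and only if every point of $M/\F$ has a neighbourhood diffeomorphic to $\R^q/\Gamma$, for a countable, virtually abelian group $\Gamma$ of Euclidean isometries. In this case $\Hol(\F)$ is locally Morita equivalent to the groupoids $\Gamma\ltimes\R^q$.
\end{thm}

Killing foliations have abelian structure algebras, and nothing is assumed here about a transverse action. By Carri\`ere \cite{Ca84}, the theorem also covers every Riemannian flow on a closed manifold, Killing or not.

For the general case we use the local invariants of Molino \cite{Mo88} and Haefliger \cite{H88}. The closure of a leaf $L$ determines a compact group $K\le O(q)$ acting on $\g$, an inclusion $\kk\subseteq\g$ of its Lie algebra, and a $K$-equivariant linear map $\tau:\g\to\R^q$ with kernel $\kk$. An \define{affine realization} is a $K$-equivariant Lie algebra homomorphism $\g\to\fk{aff}(\R^q)$ that is the identity on $\kk$ and has translation part $\tau$. If there is one, then $(\g,K)$ integrates to a Lie group $G\supseteq K$ with $G/K$ simply connected, the foliation determines a countable dense subgroup $\Gamma\le G$, and each realization integrates to a homomorphism $\rho:G\to\Aff(\R^q)$. Our main result is:

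\begin{thm}\label{thm:B}
The space $M/\F$ has a quasifold chart at $L$ if and only if there is an affine realization such that
\begin{itemize}
\item[(P)] $G/\ker\rho$ acts properly on an invariant open neighbourhood of $0\in\R^q$, and its stabilizer at $0$ is $K$;
\item[(H)] $\ker\rho\subseteq\Gamma$.
\end{itemize}
\end{thm}

Neither (P) nor (H) can be omitted, even on closed manifolds (Example \ref{ex:spin}). In several cases the criterion becomes pure linear algebra. Write $\g^1=\g$, $\g^{i+1}=[\g,\g^i]$, and $V=\tau(\g)^\perp\subseteq\R^q$.

\begin{thm}\label{thm:C}\
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\g^4$ is abelian and equal to $\g^5$; for instance, $\g$ is nilpotent of step at most $3$, or solvable of dimension at most $3$. Then there is a quasifold chart at $L$ if and only if $\kk\cap[\g,\g]=0$.
\item If $q=2$, then $M/\F$ is a quasifold if and only if $\g$ is solvable.
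\item Suppose that $\g$ is nilpotent, and that $K$ acts trivially on $V$ (as it does for an open dense set of leaves) or on $\g$. Then there is a quasifold chart at $L$ if and only if there is an affine realization.
\end{enumerate}
\end{thm}

Finally, we show how little room there is to weaken the word ``abelian'' in Theorem \ref{thm:A}.

\begin{thm}\label{thm:D}
Let $\g$ be a Lie algebra that is not solvable, or whose centre meets $[\g,\g]$ non-trivially. Then $\g$ is the structure algebra of a complete Riemannian foliation whose leaf space is not a quasifold. In particular, a nilpotent or reductive structure algebra forces the leaf space to be a quasifold if and only if it is abelian.
\end{thm}

The closest earlier results besides Theorem \ref{thm:LM} are Haefliger's model of a leaf closure \cite{H88}, in which the action need not be affine, and the lifting theorems of Karshon and Miyamoto \cite{KM} and Miyamoto \cite{Miy}. Both enter our proofs, and we compare results in Subsection \ref{sec:compare}. Theorem \ref{thm:B} reduces the question to finite-dimensional representation theory, but it does not give a list. Any list would have to decide which nilpotent Lie groups with a lattice have a left-invariant affine structure (Example \ref{ex:benoist}), and no classification of those groups is known.

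The article is organized as follows. Section \ref{sec:charts} shows that a quasifold chart induces a transverse affine structure. Sections \ref{sec:review} and \ref{sec:develop} describe the foliation near a leaf closure. We prove Theorem \ref{thm:B} in Section \ref{sec:main}, and Theorems \ref{thm:A} and \ref{thm:C} in Section \ref{sec:solvable}. Section \ref{sec:counter} contains Theorem \ref{thm:D} and the examples.

\section{Quasifold charts on a leaf space}\label{sec:charts}

Manifolds are Hausdorff and second-countable. Quotients carry the quotient diffeology: a map from an open subset of a Cartesian space into a quotient is a plot when it locally has smooth lifts. We write $p:M\to M/\F$ for the projection.

\begin{defn}[\cite{IZP,KM}]
A \define{quasifold chart} at a point of $M/\F$ is a diffeomorphism $F:\mathcal U\to\Omega/\Delta$, where $\mathcal U$ is an open neighbourhood of the point, $\Delta\le\Aff(\R^n)$ is countable, and $\Omega\subseteq\R^n$ is open and $\Delta$-invariant. The space $M/\F$, which is always second-countable, is a \define{quasifold} if it has a chart at every point.
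\end{defn}

The next two lemmas adapt the Baire category arguments of \cite{KM,Miy}.

\begin{lem}\label{lem:rigid}
Let $\Gamma$ be a countable group of diffeomorphisms of a manifold $Y$ that preserve a linear connection $\nabla$. Let $O\subseteq Y$ be open and connected, and let $\phi:O\to Y$ be smooth with $\phi(y)\in\Gamma y$ for all $y$. Then $\phi=\gamma|_O$ for some $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
The closed sets $\{\phi=\gamma\}$ cover $O$, so the union of their interiors is dense. The tensor $\nabla d\phi$ vanishes on this union, hence on $O$. Thus $\phi$ preserves geodesics, and is determined on $O$ by its $1$-jet at one point. It agrees with some $\gamma$ on a non-empty open set, hence on $O$.
\end{proof}

Let $F:\mathcal U\to\Omega/\Delta$ be a chart, and let $S\subseteq p^{-1}(\mathcal U)$ be a $q$-dimensional transversal. A \define{lift} of $F$ is a smooth map $f$ from an open subset of $S$ to $\Omega$ such that $f(x)$ represents $F(p(x))$. Lifts exist near every point. A foliation is \define{transversely affine} if it is defined by local submersions to $\R^q$ whose transition maps are locally affine.

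\begin{lem}\label{lem:lifts}
We have $n=q$, and every lift is a local diffeomorphism. Two lifts on a connected open set differ by a unique element of $\Delta$. The foliation is transversely affine on $p^{-1}(\mathcal U)$.
\end{lem}

\begin{proof}
Let $f$ be a lift defined at $x$. Near $f(x)$, the plot $\Omega\to\Omega/\Delta\to M/\F$ given by $F^{-1}$ lifts to a smooth map into $M$, which sends $f(x)$ into the leaf of $x$. After projecting along plaques and applying a holonomy transformation, we get such a map $f'$ with values in $S$ and $f'(f(x))=x$. Now $f\circ f'$ preserves $\Delta$-orbits, so by Lemma \ref{lem:rigid} it agrees with an element of $\Delta$ near $f(x)$. Hence $f$ is a submersion. Each fibre of $f$ lies in the intersection of $S$ with one leaf, so is countable. Therefore $n=q$ and $f$ is a local diffeomorphism.

If $f_1,f_2$ are lifts, then the locally defined maps $f_2\circ f_1^{-1}$ preserve $\Delta$-orbits, so they lie locally in $\Delta$. An affine map is determined by any of its germs, which gives the second claim. For the last, compose lifts with projections along plaques; the transition maps again preserve $\Delta$-orbits.
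\end{proof}

\section{Review of Riemannian foliations}\label{sec:review}

To say that $\F$ is \define{complete} means that it has a complete bundle-like metric $g_M$, which we fix. We follow \cite[Chapters 4 and 5]{Mo88}; see also \cite[Section 4]{AC} and \cite[Section 4]{LM}.

\subsection{The model of a leaf closure}

Let $\pi:P\to M$ be the principal $O(q)$-bundle of transverse orthonormal frames, with its lifted foliation $\F_P$. The solder form $\theta$ and the transverse Levi-Civita form $\varpi$ combine to a basic, $O(q)$-equivariant $1$-form
\[
\kappa=(\theta,\varpi):TP\to\R^q\oplus\fk o(q),
\]
which is onto at each point and has kernel $T\F_P$. For $\xi\in\R^q\oplus\fk o(q)$, let $Z_\xi$ be the vector field with $\kappa(Z_\xi)=\xi$ and $\pi_*Z_\xi\perp T\F$. It is foliate. It is also complete, since it has constant length for the complete metric $\pi^*g_M+|\varpi|^2$. We need one theorem of Molino.

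\begin{thm}[Molino]
The closures of the leaves of $\F_P$ are the fibres of a locally trivial fibration $b:P\to B$ onto a manifold.
\end{thm}

The $O(q)$-action descends to $B$. Fix a leaf $L$ of $\F$, with closure $X$. Let $Q$ be a fibre of $b$ that meets $\pi^{-1}(L)$, and let $K\le O(q)$ be the stabilizer of the point $b(Q)$. Then $\pi(Q)=X$ and $Q/K=X$. Every leaf in $Q$ is dense in $Q$, so basic functions on $Q$ are constant, and every leaf in $X$ is dense in $X$.

The subspace $\g:=\kappa(T_zQ)$ is constant along leaves, so it does not depend on $z\in Q$. Put $\omega:=\kappa|_Q\in\Omega^1(Q,\g)$. For $\xi,\eta\in\g$, the function $\omega([Z_\xi,Z_\eta])$ is basic, and its constant value defines a Lie bracket $[\xi,\eta]$. This is the \define{structure algebra}; up to isomorphism it does not depend on $L$. The group $K$ acts on $\g$ by automorphisms, $\g\cap\fk o(q)=\kk$, and
\begin{equation}\label{eq:MC}
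d\omega+\tfrac12[\omega,\omega]=0,\qquad R_k^*\omega=k^{-1}\cdot\omega,\qquad \omega(A_Q)=A\qquad(k\in K,\ A\in\kk),
\end{equation}
where $A_Q$ is the fundamental vector field. By Cartan's formula, the derivative of the $K$-action is $A\mapsto\ad A$. Let $\tau:\g\to\R^q$ be the projection, so that $\theta|_Q=\tau\circ\omega$ and $\ker\tau=\kk$.

\begin{defn}
The \define{model} of $\F$ at $L$ is the triple $(\g,K,\tau)$. We put $V:=\tau(\g)^\perp\subseteq\R^q$, and write $V_\epsilon$ for the open $\epsilon$-ball in $V$.
\end{defn}

Another choice of $Q$ changes the model by an element of $O(q)$.

\subsection{Tubular neighbourhoods}

Give $Q\times_KV$ the foliation tangent to the image of $\ker\omega\times0$. The following is a standard slice theorem.

\begin{lem}\label{lem:tube}
There is a foliated diffeomorphism from $Q\times_KV$ onto a saturated open neighbourhood $U$ of $X$, taking the zero section to $X$.
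\end{lem}

\begin{proof}
For $v\in V$ let $\phi_v$ be the time-one flow of $Z_{(v,0)}$. Since $\phi_v(z)k=\phi_{k^{-1}v}(zk)$, the formula $\Phi[z,v,a]=\phi_v(z)a$ defines an $O(q)$-equivariant map
\[
\Phi:(Q\times V\times O(q))/K\to P,\qquad (z,v,a)\cdot k=(zk,k^{-1}v,k^{-1}a).
\]
The diffeomorphism $z\mapsto\phi_v(z)a$ of $P$ preserves $\F_P$, so it carries $Q$ onto a fibre of $b$. Thus $\Phi$ is a map of fibre bundles, a diffeomorphism on each fibre, and covers a map $\bar\Phi:(V\times O(q))/K\to B$. The tangent space to $B$ at $b(Q)$ is $(\R^q\oplus\fk o(q))/\g\cong V\oplus\fk o(q)/\kk$. So $\bar\Phi$ is a local diffeomorphism along the zero section, on which it is injective. The zero section is compact, hence $\bar\Phi$ is an open embedding on $(V_\epsilon\times O(q))/K$ for small $\epsilon$. Over this set, $\Phi$ is a foliated diffeomorphism onto an open union of fibres of $b$. Divide by $O(q)$, and identify $V_\epsilon$ with $V$ by a radial diffeomorphism.
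\end{proof}

We identify $U$ with $Q\times_KV$, and write $U_\epsilon:=Q\times_KV_\epsilon$. The proof shows that $V$ is the slice representation of the $O(q)$-action on $B$. By the principal orbit theorem, $K$ acts trivially on $V$ for an open dense set of leaves.

\section{The leaf space near a leaf closure}\label{sec:develop}

The results of this section are due to Haefliger \cite{H88}, in the language of pseudogroups. We prove them in the form that we need.

An \define{integration} of $(\g,K)$ is a Lie group $G'$ with Lie algebra $\g$, containing $K$ as a Lie subgroup with Lie algebra $\kk$, such that $G'/K$ is connected and the adjoint action of $K$ is the given one.

\begin{lem}\label{lem:int}
If $(\g,K)$ has an integration, then it has an integration $G$ with $G/K$ simply connected. This $G$ covers every integration by a homomorphism that is the identity on $\g$ and $K$, and is unique up to such a homomorphism.
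\end{lem}

\begin{proof}
Let $\tilde G$ be the connected, simply connected group with Lie algebra $\g$. For any integration $G'$ there is a surjective homomorphism $\tilde G\rtimes K\to G'$, with derivative $(\xi,A)\mapsto\xi+A$. The identity component $C$ of its kernel has Lie algebra $\{(-A,A):A\in\kk\}$, so does not depend on $G'$. It is closed and normal, and $C\cap K=1$. Thus $G:=(\tilde G\rtimes K)/C$ is an integration that covers $G'$. The group $\tilde G$ acts transitively on $G/K$, and the stabilizer of the base point is the projection of $C$ to $\tilde G$, which is connected. So $G/K$ is simply connected. The fibre of the covering $G/K\to G'/K$ is the kernel of $G\to G'$, which gives uniqueness.
\end{proof}

When $G$ exists, put $Y:=G\times_KV$, $Y_\epsilon:=G\times_KV_\epsilon$ and $y_0:=[e,0]$. These manifolds are connected and simply connected. We identify $T_{y_0}Y=\g/\kk\oplus V$ with $\R^q$ by $(\xi,v)\mapsto\tau(\xi)+v$; the isotropy representation is then the inclusion $K\le O(q)$. The action of $G$ on $Y$ is proper, so it preserves a Riemannian metric. An element of $G$ that fixes a non-empty open set pointwise therefore fixes all of $Y$, so lies in $K$ and acts trivially on $T_{y_0}Y$. Hence \emph{elements of $G$ are determined by their germs on $Y$.}

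\begin{prop}\label{prop:develop}
Suppose that $(\g,K)$ has an integration. Then $\F$ determines, up to conjugacy, a countable dense subgroup $\Gamma\le G$, together with a connected Galois cover $\hat U\to U$ with group $\Gamma$ and a $\Gamma$-equivariant surjective submersion $\hat U\to Y$ whose fibres are the lifted leaves. Consequently $U/\F\cong Y/\Gamma$, and $\Hol(\F)|_U$ is Morita equivalent to $\Gamma\ltimes Y$. The same holds for $U_\epsilon$ and $Y_\epsilon$.
\end{prop}

\begin{proof}
Let $\omega_G$ be the left-invariant Maurer--Cartan form. By \eqref{eq:MC}, the distribution $\ker(\omega-\omega_G)$ on $Q\times G$ is integrable, is invariant under the diagonal right action of $K$, and contains the tangent spaces to the $K$-orbits. It is also invariant under the left action of $G$. So it defines a flat connection on the principal $G$-bundle $(Q\times G)/K\to X$. Let $\hat X$ be a horizontal leaf and $\Gamma\le G$ its stabilizer. Then $\hat X\to X$ is a connected Galois cover with group $\Gamma$, so $\Gamma$ is countable. Another leaf gives a conjugate subgroup.

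Let $\hat Q$ be the preimage of $\hat X$ in $Q\times G$. It is a $\Gamma$-cover of $Q$ and a principal $K$-bundle over $\hat X$. The projection $D:\hat Q\to G$ is equivariant for $\Gamma$ and $K$, and $D^*\omega_G$ is the lift of $\omega$. The lifts of the fields $Z_\xi$, for $\xi\in\g$, are complete and $D$-related to the left-invariant fields. Composing their flows shows that $D$ is a locally trivial fibration over a union of components of $G$. This union is invariant under $K$, so it is $G$. The induced fibration $\hat X\to G/K$ has the same fibres as $D$, a connected total space, and a simply connected base. Hence the fibres of $D$ are connected, and they are the leaves of the lifted foliation. The preimage of a leaf of $Q$ is a dense set of the form $D^{-1}(\Gamma g)$, so $\Gamma$ is dense.

Now take $\hat U:=\hat Q\times_KV$, mapping to $Y$ by $[z,v]\mapsto[D(z),v]$. For a foliation with such a cover, the leaf space is diffeomorphic to $Y/\Gamma$, and the holonomy groupoid is Morita equivalent to the groupoid of germs of elements of $\Gamma$ on $Y$ \cite[Propositions 5.3 and 5.7]{LM}. This groupoid is $\Gamma\ltimes Y$, since germs determine elements.
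\end{proof}

\section{The leaf space of a complete Riemannian foliation}\label{sec:main}

Write elements of $\fk{aff}(\R^q)$ as pairs, consisting of a translation part and a linear part.

\begin{defn}
An \define{affine realization} of $(\g,K,\tau)$ is a Lie algebra homomorphism $r=(\tau,\lambda):\g\to\fk{aff}(\R^q)$ such that $\lambda(k\cdot\xi)=k\lambda(\xi)k^{-1}$ and $\lambda(A)=A$ for all $k\in K$, $\xi\in\g$, $A\in\kk$.
\end{defn}

A realization is injective, because $\ker\tau=\kk$. It integrates to a homomorphism $\tilde G\rtimes K\to\Aff(\R^q)$, whose image is an integration of $(\g,K)$. So $G$ and $\Gamma$ are defined, and we get a homomorphism $\rho:G\to\Aff(\R^q)$ with derivative $r$ and $\rho(k)=k$ for $k\in K$. Its kernel is discrete and meets $K$ trivially. Put $G_\rho:=G/\ker\rho$, and define
\begin{equation}\label{eq:f}
f_\rho:Y\to\R^q,\qquad f_\rho[g,v]=\rho(g)v.
\end{equation}
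This map is equivariant, and its derivative at $y_0$ is the identity. Hence it is a local diffeomorphism on $Y_\epsilon$ for small $\epsilon$.

\begin{prop}\label{prop:affine}
The foliation is transversely affine on a neighbourhood of $X$ if and only if its model has an affine realization.
\end{prop}

\begin{proof}
Given a realization, compose local sections of $\hat U_\epsilon\to U_\epsilon$ with the map to $Y_\epsilon$ and then with $f_\rho$. The transition maps between these submersions lie locally in $\rho(\Gamma)$.

Conversely, let $f$ be one of the submersions of a transverse affine structure. To a frame $z$ over the domain of $f$, assign the affine map
\[
a_f(z):u\mapsto f(\pi z)+df(z(u)).
\]
The map $a_f$ is locally constant along $\F_P$, and $a_f(zk)=a_f(z)k$. A change of $f$ multiplies $a_f$ on the left by a locally constant element. So the pullbacks by the $a_f$ of the Maurer--Cartan form of $\Aff(\R^q)$ glue to a basic form $\kappa'$ near $\pi^{-1}(X)$. It satisfies the three identities \eqref{eq:MC}, and its translation part is $\theta$. On $Q$ we have $\kappa'=r\circ\omega$, where $r$ is a basic, hence constant, function with values in $\operatorname{Hom}(\g,\fk{aff}(\R^q))$. The three identities say that $r$ is a homomorphism, is equivariant, and is the identity on $\kk$. Its translation part is $\tau$.
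\end{proof}

We can now prove Theorem \ref{thm:B}, together with its groupoid version.

\begin{thm}\label{thm:main}
For a leaf $L$ of a complete Riemannian foliation, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $M/\F$ has a quasifold chart at $L$.
\item On some saturated open neighbourhood of $L$, the groupoid $\Hol(\F)$ is Morita equivalent to $\Delta\ltimes\Omega$, where $\Delta\le\Aff(\R^q)$ is countable and $\Omega\subseteq\R^q$ is open and invariant.
\item The model at $L$ has an affine realization satisfying \textup{(P)} and \textup{(H)}.
\end{enumerate}
Moreover, given a chart with group $\Delta$, the realization can be chosen so that $\rho(\Gamma)$ lies in a conjugate of $\Delta$.
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a). A Morita equivalence induces a diffeomorphism of orbit spaces; see \cite[Section 2.2]{Miy}.

(c)$\Rightarrow$(b). The map $f_\rho$ factors through $Y/\ker\rho=G_\rho\times_KV$. We claim that the induced map $\bar f$ is injective on $G_\rho\times_KV_\epsilon$ for small $\epsilon$. If not, equivariance gives $h_j\in G_\rho$ and $v_j,v_j'\to0$ in $V$, with $h_jv_j=v_j'$ and $[h_j,v_j]\ne[e,v_j']$. By (P), a subsequence of the $h_j$ converges to an element that fixes $0$, and so lies in $K$. Then $[h_j,v_j]$ and $[e,v_j']$ both converge to $[e,0]$, near which $\bar f$ is injective. This is a contradiction.

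So for small $\epsilon$, the map $f_\rho$ is a Galois cover from $Y_\epsilon$ onto an open set $\Omega$, with group $\ker\rho$. By (H) this is a normal subgroup of $\Gamma$. Hence $(\rho,f_\rho):\Gamma\ltimes Y_\epsilon\to\rho(\Gamma)\ltimes\Omega$ is a Morita equivalence, and Proposition \ref{prop:develop} gives (b).

(a)$\Rightarrow$(c). Let $F:\mathcal U\to\Omega/\Delta$ be a chart at $L$. The saturated open set $p^{-1}(\mathcal U)$ contains $X$, because every leaf in $X$ is dense in $X$. By Lemma \ref{lem:lifts} and Proposition \ref{prop:affine} there is some affine realization, so $G$, $\Gamma$ and $Y$ are defined. We now use $F$ to construct a realization with the required properties.

The preimage of $\mathcal U$ under $Y\to Y/\Gamma\cong U/\F$ is open and $\Gamma$-invariant. Its complement is closed and $\Gamma$-invariant, hence $G$-invariant by density. So the preimage contains some $Y_\epsilon$. Local sections of $\hat U\to Y$ identify small open subsets of $Y$ with transversals, so we may speak of lifts of $F$ on $Y_\epsilon$. By Lemma \ref{lem:lifts}, their germs form a covering space of $Y_\epsilon$. As $Y_\epsilon$ is simply connected, there is a global lift $f:Y_\epsilon\to\Omega$. It is a local diffeomorphism. For $\gamma\in\Gamma$, the map $f\circ\gamma$ is another lift, so it differs from $f$ by an element of $\Delta$.

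It follows that the flat connection pulled back by $f$ is $\Gamma$-invariant, and by density it is $G$-invariant. Thus
\[
f\circ g=\rho(g)\circ f\qquad(g\in G)
\]
for a unique homomorphism $\rho:G\to\Aff(\R^q)$, and $\rho(\Gamma)\subseteq\Delta$. This homomorphism is smooth, since $\rho(g)$ is determined by the $1$-jet of $f\circ g$ at $y_0$. After an affine change of coordinates on $\R^q$, we may assume that $f(y_0)=0$ and that $df_{y_0}$ is the identity. Then $\rho(k)=k$ for $k\in K$, and the translation part of $d\rho$ is $\tau$. So $\rho$ is the integral of an affine realization.

If $g\in\ker\rho$, then $f\circ g=f$. Since $F$ is injective, $g$ maps each $\Gamma$-orbit in $Y_\epsilon$ to itself. By Lemma \ref{lem:rigid}, $g$ agrees on $Y_\epsilon$ with an element of $\Gamma$, so $g\in\Gamma$. This proves (H).

Finally, suppose that $f(y)=f(y')$. There is a local diffeomorphism $\phi$ with $\phi(y)=y'$ and $f\circ\phi=f$. It preserves $\Gamma$-orbits, so near $y$ it agrees with some $\gamma\in\Gamma$. Then $\rho(\gamma)\circ f=f$ near $y$, so $\gamma\in\ker\rho$. Hence $f$ induces an equivariant diffeomorphism from $G_\rho\times_KV_\epsilon$ onto an open neighbourhood of $0$, taking $[e,0]$ to $0$. This proves (P).
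\end{proof}

\subsection{Comparison with earlier results}\label{sec:compare}

The existence of $G$ is Haefliger's condition for the holonomy pseudogroup near $X$ to be generated by a group action \cite{H88}. Lin and Miyamoto observe that their groupoid statement must fail when this condition does \cite[Section 6.1]{LM}. Theorem \ref{thm:main} identifies all the remaining obstructions. They do occur: $G$ exists in each of Examples \ref{ex:sphere}--\ref{ex:spin}.

Miyamoto \cite{Miy} proved that the diffeological leaf space of a Riemannian foliation determines its holonomy groupoid up to Morita equivalence. The equivalence of (a) and (b) is in line with that result; the new content is their equivalence with (c). The charts of \cite{LM} have the shape of those in Lemma \ref{lem:split} below, with the group acting on the first factor by translations only.

\section{Abelian, solvable and nilpotent structure algebras}\label{sec:solvable}

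We start with a necessary condition and a sufficient one.

\begin{lem}\label{lem:obstruction}
If $\g$ is solvable and the model has an affine realization, then $\kk\cap[\g,\g]=0$.
\end{lem}

\begin{proof}
For $A\in\kk\cap[\g,\g]$, the matrix $\lambda(A)=A$ is skew-symmetric, and is nilpotent by Lie's theorem.
\end{proof}

Whenever $\kk\cap[\g,\g]=0$, we choose a $K$-invariant complement $\n\supseteq[\g,\g]$ to $\kk$. It is an ideal. Let $N$ be its connected, simply connected group. By Lemma \ref{lem:int}, $G=N\rtimes K$.

\begin{lem}\label{lem:split}
Suppose that $\kk\cap[\g,\g]=0$, and that $N$ has a simply transitive affine action on the vector space $\n$ with $k(n\cdot\xi)=(knk^{-1})\cdot k\xi$ for all $k\in K$. Then $\Gamma$ acts affinely on $\n\times V\cong\R^q$, we have $U/\F\cong\R^q/\Gamma$, and $\Hol(\F)|_U$ is Morita equivalent to $\Gamma\ltimes\R^q$.
\end{lem}

\begin{proof}
Let $N$ act trivially on $V$. Then $G=N\rtimes K$ acts affinely on $\n\times V$, and $[n,v]\mapsto(n\cdot0,v)$ is an equivariant diffeomorphism from $Y$. Apply Proposition \ref{prop:develop}.
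\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $\g$ is abelian, apply Lemma \ref{lem:split} with $N=\n$ acting by translations, and identify $\n$ with $\tau(\g)$. Then $G=\tau(\g)\rtimes K$ is a group of isometries of $\R^q$. Its identity component is abelian and has finite index, so $\Gamma$ is virtually abelian.

Conversely, suppose that some chart has a virtually abelian group. By Theorem \ref{thm:main}, the dense subgroup $\rho(\Gamma)$ of $G_\rho$ has an abelian subgroup of finite index. The closure of the latter has finite index in $G_\rho$, so it contains the identity component. Hence $\g$ is abelian.
\end{proof}

For Theorem \ref{thm:C} we use two classical facts. The first is due to Dixmier \cite{Di55}: \emph{a finite-dimensional module over a nilpotent Lie algebra has zero cohomology in all degrees if $0$ is not one of its weights.} The second is a form of the Chevalley--Rosenlicht theorem (cf.\ \cite[Section 3.1]{CG}).

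\begin{lem}\label{lem:unipotent}
Let a connected, simply connected nilpotent Lie group $N$ act on a vector space $W$ by affine maps with unipotent linear parts, and suppose that some stabilizer is discrete. Then $N$ acts freely and properly on a dense open invariant set $W^\circ$. If $\dim N=\dim W$, the action is simply transitive.
\end{lem}

\begin{proof}
By Engel's theorem there are coordinates $w_1,\dots,w_m$ such that $(n\cdot w)_i-w_i$ depends only on $n$ and $w_1,\dots,w_{i-1}$. Let $N_i(w)$ be the subgroup that fixes the first $i$ coordinates of $w$. On $N_{i-1}(w)$, the function $n\mapsto(n\cdot w)_i-w_i$ is a homomorphism to $\R$ with kernel $N_i(w)$. By induction, each $N_i(w)$ is connected, and each of these homomorphisms is zero or onto.

Let $W^\circ$ be the set where every $\dim N_i(w)$ is minimal. It is invariant, non-empty and Zariski open. On it, $N_m(w)$ is trivial, and the set $J$ of indices with non-zero homomorphism is constant, of size $\dim N$. For $w\in W^\circ$ consider the map $N\to\R^J$, $n\mapsto(n\cdot w)_J$. It is onto, because we can correct the coordinates one at a time. If $(n\cdot w)_J=w_J$, then $n\in N_i(w)$ for all $i$ by induction, so $n=e$. Applying this at each point of the orbit shows that the map is injective, and the same argument in the Lie algebra shows that it is an immersion. So $(n,w)\mapsto((n\cdot w)_J,w)$ is a diffeomorphism $N\times W^\circ\to\R^J\times W^\circ$. Both claims follow.
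\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
The algebra $\g$ is solvable, so the condition is necessary by Theorem \ref{thm:main} and Lemma \ref{lem:obstruction}. Assume that $\kk\cap[\g,\g]=0$. We construct an action as in Lemma \ref{lem:split}.

The abelian ideal $\fk b:=\g^4$ is a module over the nilpotent algebra $\g/\fk b$. Since $[\g,\fk b]=\fk b$, it does not have the weight $0$. So $H^2(\g/\fk b,\fk b)=0$, and $\g\to\g/\fk b$ has a homomorphic section. These sections form a finite-dimensional affine space, on which the compact group $K$ has a fixed point. Intersect the image of a fixed section with $\n$. Since $\fk b\subseteq\n$, we obtain $\n=\fk b\rtimes\fk h$, where $\fk h$ is $K$-invariant and $\fk h^4=0$.

On $\fk h$ we use an equivariant form of the affine structures on three-step nilpotent algebras, which go back to Scheuneman \cite{Sch74}. Choose $K$-invariant subspaces with $\fk h^i=\fk h_i\oplus\fk h^{i+1}$ for $i=1,2,3$, and put
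\[
\lambda(\xi)\eta:=\tfrac{j}{i+j}[\xi,\eta]\qquad(\xi\in\fk h_i,\ \eta\in\fk h_j).
\]
Then $\lambda(\xi)\eta-\lambda(\eta)\xi=[\xi,\eta]$. For homogeneous $\xi,\eta,\zeta$, both $[\lambda(\xi),\lambda(\eta)]\zeta$ and $\lambda([\xi,\eta])\zeta$ vanish unless all three lie in $\fk h_1$. In that case they equal $\frac13\bigl([\xi,[\eta,\zeta]]-[\eta,[\xi,\zeta]]\bigr)$ and $\frac13[[\xi,\eta],\zeta]$, which agree by the Jacobi identity. So $\xi\mapsto(\xi,\lambda(\xi))$ is a $K$-equivariant homomorphism $\fk h\to\fk{aff}(\fk h)$ with nilpotent linear parts. By Lemma \ref{lem:unipotent}, the simply connected group $H$ of $\fk h$ acts simply transitively on $\fk h$. Now $N=\fk b\rtimes H$ acts on $\n=\fk b\oplus\fk h$ by
\[
(\beta,h)\cdot(u,w)=(\beta+\Ad(h)u,\ h\cdot w),
\]
and this action is affine, $K$-equivariant and simply transitive.

For the last instance in the statement, note that if $\g$ is solvable of dimension at most $3$, then $\g^2$ is abelian of dimension at most $2$, so the lower central series is stationary from $\g^4$ on.
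\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
Here $\g\subseteq\R^2\oplus\fk o(2)$ has dimension at most $3$. Let $\g$ be solvable. If $0\ne A\in\kk\cap[\g,\g]$, then $\ad A$ is both nilpotent and semisimple, so it vanishes. The rotation $A$ then kills $\tau(\g)$, so $\g=\kk$ is abelian, a contradiction. Hence part (a) applies at every leaf.

If $\g$ is not solvable, it is simple of dimension $3$, so $\kk=\fk o(2)$ and $\tau$ is onto. By Whitehead's lemma, an affine realization would have a fixed point. This point is fixed by $\kk$, so it is the origin, contradicting $\tau\ne0$.
\end{proof}

A nilpotent Lie group with a left-invariant affine structure is known to have a complete one; see \cite[Section 7]{Bu}. Step 1 below is an equivariant version of this fact that allows $V\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:C}(c)]
Necessity is part of Theorem \ref{thm:main}. Let $(\tau,\lambda)$ be a realization. By Lemma \ref{lem:obstruction}, $\g=\n\oplus\kk$ and $G=N\rtimes K$. Put $W:=\tau(\g)\oplus V^K$. Then $\lambda(\n)$ preserves $W$: either $W=\R^q$, or $W=(\R^q)^K$ and $\lambda(\n)$ commutes with $K$. For $A\in\kk$, the map $\ad A$ is nilpotent and semisimple, hence zero. So $K$ acts on $W$ through a finite group. We will modify the action of $\n$ on $W$ twice.

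\emph{Step 1: making the linear parts nilpotent.} Decompose $W\otimes\C=\bigoplus_\chi W_\chi$ into generalized weight spaces for $\n$. The weights $\chi$ vanish on $[\n,\n]$, and the formula $\nu(\xi):=\lambda(\xi)-\chi(\xi)$ on $W_\chi$ defines a real, $K$-equivariant representation $\nu$ by nilpotent operators. The map $\tau|_\n$ is a $1$-cocycle for $\lambda$; let $\tau_\chi$ be its components. For $\chi\ne0$, the groups $H^0(\n,W_\chi)$ and $H^1(\n,W_\chi)$ vanish, so there is a unique $v_\chi\in W_\chi$ with $\tau_\chi(\xi)=\lambda(\xi)v_\chi$.

Let $E_\chi$ be the $\nu$-submodule generated by $\nu(\n)v_\chi$. Since $\nu$ is nilpotent, $v_\chi\notin E_\chi$ unless $v_\chi=0$. So the spaces
\[
E:=W_0\oplus\bigoplus_{\chi\ne0}E_\chi\qquad\text{and}\qquad C:=\bigoplus_{\chi\ne0}\C v_\chi
\]
meet trivially. By uniqueness of the $v_\chi$, both are invariant under $K$ and complex conjugation. Choose a complement $C'\supseteq C$ to $E$ with the same invariance. Let $\lambda'$ be $\nu$ on $E$ and zero on $C'$. It is a real, $K$-equivariant representation by nilpotent operators. In the decomposition
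\[
\tau(\xi)=\Bigl(\tau_0(\xi)+\sum_{\chi\neq0}\nu(\xi)v_\chi\Bigr)+\sum_{\chi\neq0}\chi(\xi)v_\chi,
\]
the first term is a $\nu$-cocycle with values in $E$, and the second has values in $C'$ and vanishes on $[\n,\n]$. So $\tau$ is a cocycle for $\lambda'$. Thus $(\tau,\lambda')$ integrates to a $K$-equivariant affine action of $N$ on $W$ with unipotent linear parts.

\emph{Step 2: moving the origin.} The stabilizer of $0$ in $N$ is discrete, so Lemma \ref{lem:unipotent} provides a set $W^\circ$. Intersecting its finitely many translates, we may assume that it is $K$-invariant. The map $N\times V^K\to W$, $(n,v)\mapsto n\cdot v$, is a local diffeomorphism at $(e,0)$. So its image meets $W^\circ$, and by invariance there is a point $w\in V^K\cap W^\circ$. The maps $\tau$ and $\tau_w:=\tau+\lambda'(\cdot)w$ are both $K$-equivariant injections $\n\to W$. By complete reducibility, there is a $K$-equivariant linear automorphism $a$ of $W$ with $a\circ\tau_w=\tau$. Conjugate the action by $u\mapsto a(u-w)$. The action of $K$ is unchanged, the translation part is again $\tau$, and now $0\in W^\circ$.

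Let $N$ act trivially on $W^\perp$. We obtain an action $\rho$ of $G=N\rtimes K$ on $\R^q$ that integrates an affine realization. It is proper on $W^\circ\times W^\perp$, and the stabilizer of $0$ is $K$. In particular $\rho$ is injective, so (P) and (H) hold.
\end{proof}

\section{Leaf spaces that are not quasifolds}\label{sec:counter}

To produce examples, we run the construction of Section \ref{sec:review} backwards.

\begin{lem}\label{lem:build}
Let a compact Lie group $K$ act by orthogonal automorphisms on a Lie algebra $\g$ with an inner product, and freely on a connected manifold $Q$. Let $\omega\in\Omega^1(Q,\g)$ be onto at each point and satisfy \eqref{eq:MC}, for some inclusion $\kk\subseteq\g$. Assume that the leaves of $\ker\omega$ are dense, and that $Q$ has a complete $K$-invariant metric for which $\omega$ is an isometry on $(\ker\omega)^\perp$. Let $V$ be an orthogonal representation such that $K$ acts faithfully on $\R^q:=\kk^\perp\oplus V$.

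Then $\ker\omega$ induces a complete Riemannian foliation on $Q\times_KV$. The zero section is a leaf closure with model $(\g,K,\tau)$, where $\tau$ is the orthogonal projection onto $\kk^\perp$. If $V\ne0$, we may replace $V$ by the unit sphere of $V\oplus\R$, and $0$ by a pole.
\end{lem}

\begin{proof}
Give $Q\times_KV$ the quotient of the product metric, which is complete. The distribution $\ker\omega\times0$ is $K$-invariant and meets the $K$-orbits trivially, so it descends to a foliation. Locally, $\omega$ is the pullback of the Maurer--Cartan form by a Riemannian submersion $Q\to\tilde G$. The preimages of the leaves in $Q\times V$ are locally the fibres of the composite of two Riemannian submersions: the map to $\tilde G\times V$, and the local quotient by the isometric diagonal action of $\kk$. So the metric is bundle-like.

For $z\in Q$, the form $\omega_z$ identifies the normal space of the foliation at $[z,0]$ with $\kk^\perp\oplus V$. This gives a closed, $K$-equivariant embedding $s:Q\to P$ that takes leaves to leaves. Its image is therefore a leaf closure, with stabilizer $K$. The basic form $s^*\kappa$ is the composite of $\omega$ with a constant linear map, and $s^*\theta=\tau\circ\omega$. This identifies the model. The argument for the sphere is the same.
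\end{proof}

The hypothesis on the metric is automatic when $Q$ is compact. Our main source of manifolds $Q$ is suspension. Let $H$ be a connected Lie group with Lie algebra $\g$. It has finitely generated dense subgroups; let $\Lambda$ be one. Choose a closed surface $\Sigma$ and a surjection $\pi_1(\Sigma)\to\Lambda$, and put
\[
Q_H:=\pi_1(\Sigma)\backslash(\tilde\Sigma\times H).
\]
The Maurer--Cartan form of $H$ descends to a form $\omega$ on $Q_H$ with dense leaves, and $H$ acts freely on the right. A metric on $\Sigma$ and a left-invariant metric on $H$ give a complete metric on $Q_H$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We first find a connected group $H$ with Lie algebra $\g$, and a non-zero $A\in\g$, such that $\exp(2\pi A)=e$ in $H$, and such that all eigenvalues of $A$ in finite-dimensional representations of $\g$ lie in $i\Z$.

If $\g$ is not solvable, it contains $\fk{su}(2)$ or $\fk{sl}_2(\R)$. In this subalgebra take $A$ with eigenvalues $\pm i$ on $\C^2$. In any finite-dimensional representation, $A$ is diagonalizable over $\C$ with eigenvalues in $i\Z$. By Ado's theorem we may take $H$ to be a linear group.

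Otherwise, take a non-zero central element $A\in[\g,\g]$. In any finite-dimensional representation, each generalized eigenspace of $A$ is a submodule, on which $A$ has trace zero. So all eigenvalues vanish. Connected normal subgroups of $\tilde G$ are closed and simply connected, so we may take $H:=\tilde G/\exp(2\pi\Z A)$.

Now let $K:=\R/4\pi\Z$ act on $\g$ by $\Ad(\exp tA)$, on $V:=\C$ by $e^{it/2}$, and on $Q:=Q_H\times K$ by $(z,s)\cdot t=(z\exp tA,\,s+t)$. Pull $\omega$ back from $Q_H$, and use a product metric built from a $K$-invariant inner product on $\g$. Lemma \ref{lem:build} gives a complete Riemannian foliation with structure algebra $\g$ and $\kk=\R A$. In an affine realization of its model, $\lambda(A)$ would have the eigenvalue $i/2$ on $V$. This is impossible, so by Theorem \ref{thm:main} the leaf space is not a quasifold.

A non-abelian reductive algebra is not solvable. In a non-abelian nilpotent algebra, the last non-zero term of the lower central series is central and lies in $[\g,\g]$. With Theorem \ref{thm:A}, this gives the final claim.
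\end{proof}

\begin{cor}
Suppose that $\g^4$ is abelian and equal to $\g^5$. Then all complete Riemannian foliations with structure algebra $\g$ have quasifold leaf spaces if and only if the centre of $\g$ meets $[\g,\g]$ trivially.
\end{cor}

\begin{proof}
An element $A\in\kk\cap[\g,\g]$ is central, because $\ad A$ is nilpotent and semisimple. Apply Theorems \ref{thm:C}(a) and \ref{thm:D}.
\end{proof}

For instance, the two-dimensional non-abelian Lie algebra always gives quasifolds. In the remaining examples, the foliated manifolds are closed.

\begin{ex}\label{ex:sphere}
Take $H=SO(3)$, $K=SO(2)$ and $V=0$. Then $Q_H/K$ is a closed $4$-manifold with a Riemannian foliation of codimension $2$ and structure algebra $\fk{so}(3)$. By Theorem \ref{thm:C}(b), its leaf space is not a quasifold. No closed manifold of smaller dimension carries such an example: the foliation would have dimension or codimension at most $1$, so its structure algebra would be abelian.
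\end{ex}

\begin{ex}\label{ex:benoist}
Let $\F$ be a Lie foliation with dense leaves on a closed manifold, with nilpotent Lie algebra $\g$. By Lemma \ref{lem:build}, its model has $K=1$ and $V=0$. An affine realization is then the same thing as a left-invariant affine structure on $\tilde G$ \cite[Section 7]{Bu}. By Theorem \ref{thm:C}(c), \emph{the leaf space is a quasifold if and only if $\tilde G$ has a left-invariant affine structure.}

Every nilpotent $\g$ with rational structure constants occurs here. Indeed, view $\tilde G$ as a unipotent matrix group defined over $\mathbb Q$. The two real embeddings of $\Z[\sqrt2]$ make $\tilde G(\Z[\sqrt2])$ a cocompact lattice in $\tilde G\times\tilde G$, with dense projection to the first factor. So we can take
\begin{equation}\label{eq:nil}
Q=\tilde G(\Z[\sqrt2])\backslash(\tilde G\times\tilde G),
\end{equation}
with the Maurer--Cartan form of the first factor. Benoist \cite{Be95} constructed such a $\g$ with no faithful representation of dimension $\dim\g+1$, hence with no affine realization. This gives a Lie foliation on a compact nilmanifold whose leaf space is not a quasifold.
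\end{ex}

\begin{ex}
Let $\tilde G$ be the group of unipotent upper triangular $3\times3$ matrices, and let $c(t)$ be the central element with corner entry $t$. The circle $K=\R/\Z$ acts freely on the manifold \eqref{eq:nil} through $(c(t),c(t))$, and $\kk=[\g,\g]$. Let $K$ act on $V=\C$ by $e^{2\pi it}$. Then $Q\times_KS^2$ is a closed $7$-manifold with a Riemannian foliation of codimension $4$, whose structure algebra is the Heisenberg algebra. By Theorem \ref{thm:C}(a), its leaf space is not a quasifold. Here $G=\tilde G/c(\Z)$ exists, but has no faithful finite-dimensional representation.
\end{ex}

\begin{ex}\label{ex:spin}
This example shows that both (P) and (H) are needed. Let $H=\Spin(19)$, of dimension $171$, and foliate $Q_H\times S^{q-171}$ by the leaves of $Q_H$. At every leaf, $K=1$, $G=H$ and $\Gamma=\Lambda$. An affine action of a compact group has a fixed point. So affine realizations come exactly from $q$-dimensional real representations of $H$ together with a vector $w$ whose stabilizer is finite. Condition (P) says that this stabilizer is the kernel of the representation.

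Consider an irreducible representation with highest weight $\sum_{j=1}^9\mu_je_j$. If the $\mu_j$ are not integers, the Weyl orbit of this weight has at least $2^9=512$ elements. If they are integers with $\sum\mu_j\ge3$, then $e_1+e_2+e_3$ is a weight, and its Weyl orbit has $672$ elements. So the irreducible representations of dimension less than $512$ are
\[
\R,\qquad\R^{19},\qquad\textstyle\bigwedge^2\R^{19},\qquad S^2_0\R^{19},
\]
of dimensions $1$, $19$, $171$ and $189$. The central element $-1\in H$ acts trivially on each.

Let $q=189$. A sum of at most nine copies of $\R^{19}$ and trivial summands has no finite stabilizers. Neither does a sum of $\bigwedge^2\R^{19}$ and trivial summands. Only $S_0^2\R^{19}$ remains, and there a matrix with distinct eigenvalues has finite stabilizer. But every symmetric matrix is fixed by a conjugate of the group of diagonal matrices in $SO(19)$, which acts non-trivially. Thus realizations exist, and they satisfy (H) if we choose $\Lambda\ni-1$, yet none satisfies (P).

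Let $q=361$. Left multiplication on real $19\times19$ matrices, with $w$ the identity matrix, satisfies (P) and has kernel $\{\pm1\}$. The kernel of every realization contains $-1$. So \emph{the leaf space is a quasifold if and only if $-1\in\Lambda$.} Both cases occur: $H$ has a dense free subgroup $\Lambda$ of rank two \cite{Ku51}, which does not contain $-1$, and we may also use $\{\pm1\}\Lambda$. We obtain two foliations with the same model at every leaf, exactly one of which has a quasifold leaf space.
\end{ex}

\begin{rem}
Example \ref{ex:spin} shows that no criterion in terms of $(\g,K,\tau)$ alone can replace Theorem \ref{thm:B}. We do not know whether the existence of an affine realization suffices for all solvable $\g$, or even for nilpotent $\g$ at the leaves not covered by Theorem \ref{thm:C}.
\end{rem}

\end{document}
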